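\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\T{\mathbb T}
\def\eps{\varepsilon}
\def\hp{{\rm h_{pol}}}
\def\cH{\mathcal H}

\title{Dynamical complexity, invariant tori and flatness\\ in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that low complexity forces integrability for the geodesic flow of an arbitrary smooth metric on $\T^n$. The singular directions, those whose Aubry set is not an invariant $n$-torus, form a set of Hausdorff dimension at most $\hp-2$, where $\hp$ is the polynomial entropy. If the dynamical covering numbers are $O(T^{n-1})$, as for a flat metric, this set has zero $(n-3)$-dimensional measure and almost every direction carries a quasi-periodic Lagrangian torus. In dimension four we remove the remaining singularities: a metric on $\T^4$ is flat if and only if its covering numbers are $O(T^3)$. Finally, in every dimension, flat metrics are the only ones for which the differential of the flow grows linearly.
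\end{abstract}

\section{Introduction}

Integrable Hamiltonian systems are expected to have simple dynamics. Marco \cite{M} introduced polynomial complexity indices to measure this simplicity, and bounded one of them by the number of degrees of freedom for a large class of integrable systems. More recently, analytically integrable geodesic flows were shown to have zero topological entropy \cite{CJ,LLZ}. This paper goes in the opposite direction. We assume only a bound on the complexity of a geodesic flow on a torus, and ask how much integrability follows.

\vskip2mm
{\bf 1. Complexity of geodesic flows.}
Let $g$ be a $C^\infty$ Riemannian metric on $\T^n=\R^n/\Z^n$, $n\ge2$, and let $\varphi^t$ be its geodesic flow on the unit tangent bundle. Let $G_T(\eps)$ be the least number of $\eps$-balls covering this bundle for the distance $\max_{0\le t\le T}{\rm dist}(\varphi^tv,\varphi^tv')$. The complexity index of \cite{M}, now called the polynomial entropy, is
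$$
\hp=\sup_{\eps>0}\ \limsup_{T\to\infty}\frac{\log G_T(\eps)}{\log T}.
$$
Labrousse \cite{L1} proved that $\hp\ge n-1$. For a flat metric $G_T(\eps)$ has order exactly $T^{n-1}$. We say that $g$ has \emph{minimal growth} if $G_T(\eps)=O(T^{n-1})$ for each $\eps>0$. Like $\hp$, this is a $C^0$ conjugacy invariant; see \cite{CP} for orders of growth in general.

The case $n=2$ is well understood. After a local result of Labrousse \cite{L2}, Bernard and Labrousse \cite{BL} proved that only flat metrics minimize $\hp$. Glasmachers and Knieper \cite{GK} obtained foliations by minimal geodesics from zero topological entropy. These results rest on planar topology, and we know of no published counterpart in higher dimensions.

\vskip2mm
{\bf 2. Singular directions.}
Let $S\subset\R^n$ be the Euclidean unit sphere, $\|\cdot\|$ the stable norm of $g$, and $S^*$ the unit sphere of the dual norm. A direction $\rho\in S$ determines a compact convex face
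$$
F(\rho)=\{c\in S^*\mid c(\rho)=\|\rho\|\},
$$
whose barycenter we denote by $c(\rho)$. Each class $c\in S^*$ has an Aubry set $A(c)\subset\T^n$, recalled in Section 2. We write $A(\rho)=A(c(\rho))$ and define the \emph{singular set}
$$
\Sigma=\{\rho\in S\mid A(\rho)\neq\T^n\}.
$$
Each direction $\rho\notin\Sigma$ carries an invariant torus $\Gamma_\rho$, which is a Lipschitz Lagrangian graph over $\T^n$.

\vskip2mm
{\bf 3. Organization and main results of the paper.}
Section 2 collects what we need on minimal geodesics. In Section 3 we bound the size of $\Sigma$.

\begin{thm}\label{t1}
If $\Sigma\ne\emptyset$, then $\dim_H\Sigma\le\hp-2$. In particular, if $\hp<n+1$, almost every direction carries an invariant Lagrangian torus.
\end{thm}

Equality holds for integrable examples in every dimension. In Section 4 we use almost periods of closed geodesics to treat the extremal case. Here $\cH^s$ denotes Hausdorff measure.

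\begin{thm}\label{t2}
Let $n\ge3$ and let $g$ have minimal growth. Then $\cH^{n-3}(\Sigma)=0$. For almost every $\rho$, the flow on $\Gamma_\rho$ is topologically conjugate to the linear flow of velocity $\rho/\|\rho\|$ on $\T^n$.
\end{thm}

In Section 5 we remove the remaining singularities when $n=4$.

\begin{thm}\label{t3}
A metric on $\T^n$, $n\le4$, is flat if and only if it has minimal growth.
\end{thm}

Dimension four is where the difficulty lies. For geodesic flows in dimension at most three, quotient Aubry sets are totally disconnected \cite{Ma,FFR}, and this makes Aubry sets upper semicontinuous. Neither property is available when $n=4$. We show instead, by a degree argument, that the Aubry sets of rational directions consist of closed geodesics. A Sard theorem can then be applied to them.

Section 6 gives a rigidity theorem in all dimensions for the differential of the flow, in the spirit of the growth bounds of \cite{P}. Let $j(v,t)$ be the Jacobian of the exponential map in polar coordinates, so that $j(v,t)=t^{n-1}$ for a flat metric.

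\begin{thm}\label{t4}
If $g$ is not flat, there is $\kappa>0$ with the following property. For every large $T$, some minimizing geodesic segment in $\R^n$, with initial vector $v$ and length $t\le T$, satisfies $j(v,t)\ge\kappa T^{n+1}$. Hence $g$ is flat as soon as $\|D\varphi^t\|=o\big(t^{(n+1)/(n-1)}\big)$.
\end{thm}

Minimal growth is a stronger assumption than $\hp=n-1$. We do not prove that this equality alone implies flatness, nor that minimal growth does when $n\ge5$.

\section{Minimal geodesics and singular directions}

We identify subsets of $\T^n$ with periodic subsets of $\R^n$. We write $d$ for the lifted distance and $|\cdot|$ for the Euclidean norm of vectors. All arcs have unit speed. The constants implicit in $\lesssim$ and $O(\cdot)$ depend only on $g$ and on the data fixed in each statement.

\subsection{Subsolutions and Aubry sets}

By Burago's theorem \cite{Bu}, $d(x,y)=\|y-x\|+O(1)$. Moreover $d(x,x+h)\ge\|h\|$ for $h\in\Z^n$.

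A \emph{subsolution} of class $c\in S^*$ is a $1$-Lipschitz function $u$ on $(\R^n,d)$ such that $u-c$ is periodic. Subsolutions exist in every class, and modulo constants they form a compact set. The \emph{excess} of an arc $\sigma$ from $x$ to $y$ is
$$
e_u(\sigma)={\rm length}(\sigma)-u(y)+u(x)\ge0 .
$$
It is additive, and for a minimizing segment
\begin{equation}\label{exc}
e_u(\sigma)=\|y-x\|-c(y-x)+O(1).
\end{equation}
A complete geodesic is \emph{calibrated} by $u$ if all its arcs have zero excess. It is then minimizing. Two geodesics calibrated by the same $u$ coincide if they meet, since a minimizing curve has no corner.

An \emph{Aubry geodesic} of class $c$ is a geodesic calibrated by every subsolution of class $c$. Their union is $A(c)$. We use the following facts of weak KAM theory for the Hamiltonian $\frac12|c+p|_g^2$; see \cite{FS} and \cite[\S2]{FFR}.
\begin{itemize}
\item $A(c)$ is closed and nonempty.
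\item The velocity of the Aubry geodesics is Lipschitz on $A(c)$, and equals there the gradient of every subsolution.
\item There is a $C^1$ subsolution with $|du|_g<1$ outside $A(c)$. We call it \emph{strict}.
\end{itemize}

\begin{lemma}\label{basic}
{\rm(a)} An Aubry geodesic of class $c(\rho)$ is an Aubry geodesic of every class in $F(\rho)$.

{\rm(b)} Let $c(\rho)\pm\eta\in F(\rho)$, let $u_\pm$ be subsolutions of these classes, and set $w=\frac12(u_+-u_-)$. Then $|w(y)-w(x)|\lesssim|y-x|^2$ for $x\in A(\rho)$ and $y\in\R^n$.

{\rm(c)} Let $c_i\to c$, and let $\gamma_i$ be an Aubry geodesic of class $c_i$ with $\gamma_i(0)\to x\in A(c)$. Then $\gamma_i$ converges to the Aubry geodesic of class $c$ through $x$.
\end{lemma}

\begin{proof}
(a) The class $c(\rho)$ lies in the relative interior of $F(\rho)$. If a proper convex combination of two subsolutions calibrates a geodesic, so does each of them.

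(b) Let $\gamma$ be the Aubry geodesic with $\gamma(0)=x$, and let $s$ be half the injectivity radius. Both $u_\pm$ calibrate $\gamma$, so
$$
2|w(y)-w(x)|\le d(\gamma(-s),y)+d(y,\gamma(s))-2s .
$$
The right side is smooth near $y=x$, where it attains its minimum $0$. For distant $y$ use that $w$ is Lipschitz.

(c) Any limit of the $\gamma_i$ passes through $x$ and is calibrated by a subsolution of class $c$.
\end{proof}

By (a), if $A(c)\ne\T^n$ and $c\in F(\rho)$, then $\rho\in\Sigma$. If $\rho\notin\Sigma$, (b) shows that $F(\rho)$ is a point and that the subsolution of this class is unique up to a constant. Its gradient defines $\Gamma_\rho$. We write $\gamma_{x,\rho}$ for the Aubry geodesic with $\gamma_{x,\rho}(0)=x$. By (c) it depends continuously on $(x,\rho)\in\R^n\times(S\setminus\Sigma)$.

For a nonempty open set $Y\subset\T^n$ and $\Delta>0$, let $\Sigma(Y,\Delta)$ be the set of $\rho$ for which some $c\in F(\rho)$ has a subsolution $u$ with $|du|_g\le1-\Delta$ almost everywhere on $Y$. For such a $u$,
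\begin{equation}\label{time}
\text{an arc $\sigma$ spends a time at most $e_u(\sigma)/\Delta$ in $Y$.}
\end{equation}
If $\overline Y\cap A(\rho)=\emptyset$, then $\rho\in\Sigma(Y,\Delta)$ for some $\Delta$. Thus $\Sigma$ is a countable union of sets $\Sigma(B,\Delta)$, where $B$ is a small ball.

\subsection{Two criteria for flatness}

For $h\in\Z^n\setminus\{0\}$ set $\hat h=h/|h|$ and
$$
P_h=\{x\mid d(x,x+h)=\|h\|\}.
$$
For $x\in P_h$, a minimizing segment from $x$ to $x+h$ and its translates by $\Z h$ form an Aubry geodesic of every class in $F(\hat h)$. It projects to a closed geodesic of class $h$. In particular $P_h\subset A(\hat h)$.

\begin{lemma}\label{flat}
If $\Sigma=\emptyset$, or if $P_h=\T^n$ for all $h$, then $g$ is flat.
\end{lemma}

\begin{proof}
If $\Sigma=\emptyset$, the map $\rho\mapsto\dot\gamma_{x,\rho}(0)$ is continuous and odd, hence onto the unit sphere at $x$ by Borsuk's theorem. So every geodesic of $\R^n$ is minimizing. A torus without conjugate points is flat, by Burago and Ivanov \cite{BI}.

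Now let $x\notin A(\rho)$, and let $u$ be strict of class $c=c(\rho)$. All arcs of length at least $1$ starting at $x$ have excess at least some $\Delta>0$. There are arbitrarily long lattice vectors arbitrarily close to the ray $\R_+\rho$, so we can choose a long $h$ with $\|h\|-c(h)<\Delta$. Then $x\notin P_h$.
\end{proof}

\section{The dimension of the singular set}

An \emph{$\eps$-tube of length $T$} is a set of geodesics of $\T^n$, any two of which have lifts at distance at most $\eps$ during $[0,T]$. Let $N_T(\eps)$ be the least number of such tubes containing all geodesics. We always take $\eps$ small. For a suitable metric on the unit tangent bundle we have $N_T(\eps)\le G_T(\eps/2)$, so it suffices to bound $N_T$ from below.

\subsection{Geodesics with marked ends}

As in the gradient examples of \cite{M} and in \cite{HL}, we distinguish orbits by the times at which they make rare visits to a fixed set.

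\begin{lemma}\label{marked}
Fix $M>0$ and $B=B(x_0,4\eps)\subset\T^n$. Let $K\subset\Z^n$. Suppose that for each $k\in K$ there is a geodesic segment from $x_0$ to $x_0+k$, of length $\ell_k\in[T,2T]$, which spends a time at most $M$ in $B$. Then $N_{3T}(\eps)\gtrsim T\,\#K$.
\end{lemma}

\begin{proof}
For $k\in K$ and each integer $s\in[0,T]$, extend the segment to a complete geodesic which runs through it during $[s,s+\ell_k]$. This interval contains $T$. We show that a tube contains boundedly many of these pairs $(k,s)$.

Fix a geodesic $\gamma$ of the tube, and let $I$ be the set of times at which $\gamma$ is within $2\eps$ of $x_0$ in $\T^n$. For each pair $(k,s)$ of the tube, $I\cap[s,s+\ell_k]$ has measure at most $M$, and it contains $[s,s+\eps]$ and $[s+\ell_k-\eps,s+\ell_k]$. Considering the smallest $s$, we see that $s$ takes at most $M/\eps+1$ values. Considering the largest end time, we see that all the end times $s+\ell_k$ lie within $\eps$ of at most $M/\eps+1$ numbers $t$. Finally $s$ and $t$ determine $k$, since $k=\gamma(t)-\gamma(s)+O(\eps)$.
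\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
Take $m$ points of $\Sigma(B,\Delta)$ at mutual distances at least $C/T$, with $C$ a large constant. For each of these points $\rho$, consider the lattice points within $\sqrt n$ of the segment
$$
J_\rho=\{t\rho\mid 5T/4\le t\|\rho\|\le7T/4\}.
$$
There are $\gtrsim T$ of them, and different $\rho$ give different points. By (\ref{exc}) and (\ref{time}), minimizing segments from $x_0$ to $x_0+k$ satisfy the assumption of Lemma \ref{marked} with a fixed $M$. Hence $N_{3T}(\eps)\gtrsim T^2m$. So $\Sigma(B,\Delta)$, if nonempty, has upper box dimension at most $\hp-2$. Take a countable union.
\end{proof}

Consider the product of a generic torus of revolution with a flat $(n-2)$-torus. Here $\Sigma$ contains an open part of a great $(n-2)$-sphere. Also $\hp\le n$, because the first factor has polynomial entropy $2$ \cite{L1,LM} and the $n-2$ flat momenta need only be known to order $1/T$. So Theorem \ref{t1} is sharp.

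\subsection{Directions with a small face}

\begin{prop}\label{small}
Let $n\ge3$ and let $g$ have minimal growth. Then the set $\Sigma_1=\{\rho\in\Sigma\mid\dim F(\rho)\le1\}$ is $\cH^{n-3}$-null.
\end{prop}

\begin{proof}
Otherwise some set $Z=\Sigma_1\cap\Sigma(B,\Delta)$ has outer measure greater than a number $a>0$. For $\rho\in Z$, let $c$ be the class given by the definition of $\Sigma(B,\Delta)$. Let $L_\rho$ be a hyperplane containing $\rho$ on which all elements of $F(\rho)$ agree. For $z\in L_\rho$, as $t\to\infty$,
$$
\|t\rho+z\|-c(t\rho+z)\ \searrow\ \max_{c'\in F(\rho)}c'(z)-c(z)=0 .
$$
Fix $R\ge1$. By Dini's theorem the left side is at most $1$ for $|z|\le R$ and $t\ge t(\rho)$. The subsets of $Z$ on which $t(\rho)\le t_0$ increase to $Z$, so one of them has outer measure greater than $a$. For large $T$ it contains $\gtrsim a(T/R)^{n-3}$ points at mutual distances at least $CR/T$.

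For each of these points there are $\gtrsim R^{n-2}T$ lattice points within $\sqrt n$ of $J_\rho+\{z\in L_\rho\mid|z|\le R\}$. They are all distinct, and they satisfy the assumption of Lemma \ref{marked} with $M$ independent of $R$. Thus $N_{3T}(\eps)\gtrsim aR\,T^{n-1}$ for large $T$, with a constant independent of $R$. This contradicts minimal growth.
\end{proof}

\section{Closed geodesics and minimal growth}

In this section $n\ge3$. To treat the larger faces we show that closed geodesics near such a direction have few almost periods, and then count their phases.

\subsection{Almost periods}

For $k\in\Z^n\setminus\{0\}$, lift a shortest closed geodesic of class $k$ to a geodesic $\gamma_k$ with $\gamma_k(t+\ell(k))=\gamma_k(t)+k$. Its length is $\ell(k)=\|k\|+O(1)$. We call $h\in\Z^n$ an \emph{$\eps$-period} of $\gamma_k$, with time $\tau$, if
$$
d\big(\gamma_k(t+\tau),\gamma_k(t)+h\big)\le\eps\qquad\text{for all }t .
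$$
Averaging over $t$ gives
\begin{equation}\label{per}
|h-\tau k/\ell(k)|\lesssim\eps .
\end{equation}
So $h$ determines $\tau$ up to $O(\eps)$, and distinct $\eps$-periods have times at a distance bounded below. Let $r_\eps(k)\ge1$ be the number of $\eps$-periods modulo $\Z k$.

\begin{lemma}\label{count}
$\displaystyle N_{4T}(\eps/2)\gtrsim T\sum_{T\le\ell(k)\le2T}r_\eps(k)^{-2}$.
\end{lemma}

\begin{proof}
Give the geodesic $\gamma_k(s+\cdot)$, for each integer $0\le s<T$, the weight $r_\eps(k)^{-2}$. We show that a tube has weight at most $9$. Among its pairs $(k,s)$ choose one with $r_\eps(k)$ least.

Let $(k',s')$ be another. Comparing the two geodesics at times $t$ and $t+\ell(k')$, for $0\le t\le\ell(k)$, shows that $k'$ is an $\eps$-period of $\gamma_k$ with time $\ell(k')\in[T,2T]$. Hence there are at most $3r_\eps(k)$ possible $k'$. For a given $k'$, two phases $s',s''$ in the tube give an $\eps$-period of $\gamma_{k'}$ with time $s''-s'\in(-T,T)$. Hence there are at most $3r_\eps(k')$ phases. The total weight is at most $\sum_{k'}3/r_\eps(k')\le9$.
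\end{proof}

\begin{lemma}\label{lattice}
Let $\lambda_0>0$. For all $k$ outside a finite union of hyperplanes the following holds. If $\lambda\ge\lambda_0$ and $|\det(k,h_2,\dots,h_n)|\le\lambda|k|$ for all $\eps$-periods $h_2,\dots,h_n$ of $\gamma_k$, then $r_\eps(k)\lesssim\lambda|k|$. The constant does not depend on $\lambda_0$.
\end{lemma}

\begin{proof}
We use Blichfeldt's inequality \cite{Bl}. If the lattice points of an $m$-dimensional convex body span it affinely, their number is at most $m+m!\,{\rm vol}/{\rm covol}$, and hence at most $(m+1)!\,{\rm vol}/{\rm covol}$. Choose representatives of the $\eps$-periods whose orthogonal projections on $\R k$ lie in $[0,k)$.

Suppose first that the $\eps$-periods span $\R^n$. Choose $h_2,\dots,h_n$ maximizing the determinant, and let $z_i$ be their projections on $k^\perp$. By Cramer's rule all representatives lie in $[0,k]+\sum_i[-z_i,z_i]$, whose volume is at most $2^{n-1}\lambda|k|$.

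Otherwise they span a proper subspace $L\ni k$. By (\ref{per}) the representatives lie within distance $1$ of $[0,k]$. So $r_\eps(k)\lesssim|k|/D$, where $D$ is the covolume of $L\cap\Z^n$. Only finitely many $L$ have $D\le1/\lambda_0$.
\end{proof}

\subsection{Loops avoiding the Aubry set}

Let $V(\rho)\subset\R^n$ be the subspace spanned by the homology classes of loops in $\T^n\setminus A(\rho)$.

\begin{prop}\label{span}
Let $g$ have minimal growth. Then $\Sigma_2=\{\rho\mid V(\rho)=\R^n\}$ is $\cH^{n-3}$-null. If $n=4$, it is empty.
\end{prop}

\begin{proof}
The set $\Sigma_2$ is covered by countably many sets $Z=\Sigma(Y,\Delta)$, where $Y$ contains loops whose classes $\xi_1,\dots,\xi_n$ span $\R^n$. Fix such a nonempty $Z$. Let $\alpha_j$ be a closed $(n-1)$-form, compactly supported in $Y$ and Poincar\'e dual to $\xi_j$. Take $\eps$ small compared with the distance from these supports to $\T^n\setminus Y$.

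Fix $\theta_0>0$ and put $\theta=\max\big({\rm dist}(\hat k,Z),\theta_0\big)$. For $|k|\ge1/\theta_0$, (\ref{time}) shows that $\gamma_k$ spends a time $\lesssim\theta|k|$ per period in $Y$.

Let $h_2,\dots,h_{n-1}$ be $\eps$-periods of $\gamma_k$, with times $\tau_i$. For $t\in\R$ and $s=(s_2,\dots,s_{n-1})\in\Z^{n-2}$ set
$$
f(t,s)=\gamma_k\Big(t+\sum s_i\tau_i\Big)-\sum s_ih_i ,
$$
and extend $f$ to $s\in\R^{n-2}$ multilinearly on unit cubes. Then $f$ has bounded Lipschitz constant, and
$$
f(t+\ell(k),s)=f(t,s)+k,\qquad f(t+\tau_i,s-e_i)=f(t,s)+h_i .
$$
So $f$ defines an $(n-1)$-torus in $\T^n$ of class $k\wedge h_2\wedge\dots\wedge h_{n-1}$. On the fundamental domain $[0,\ell(k)]\times[0,1]^{n-2}$ we have $f(t,s)=\gamma_k(t)+O(\eps)$. There $f^*\alpha_j$ vanishes unless $\gamma_k(t)\in Y$. Therefore
$$
|\det(k,h_2,\dots,h_{n-1},\xi_j)|=\Big|\int f^*\alpha_j\Big|\lesssim\theta|k|\qquad(1\le j\le n),
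$$
which gives $|k\wedge h_2\wedge\dots\wedge h_{n-1}|\lesssim\theta|k|$.

Now take $\eps$-periods $h_2,\dots,h_n$, and let $H$ be the square matrix of size $n-1$ formed by their projections on $k^\perp$. We have just shown that the adjugate of $H$ has norm $\lesssim\theta$. Hence $|\det H|^{n-2}\lesssim\theta^{n-1}$. By Lemma \ref{lattice},
$$
r_\eps(k)\lesssim\theta^{(n-1)/(n-2)}|k|
$$
for all large $k$ outside finitely many hyperplanes. Insert this in Lemma \ref{count}, let $T\to\infty$, and then let $\theta_0\to0$. Minimal growth gives
$$
\int_S{\rm dist}(\rho,Z)^{-2(n-1)/(n-2)}\,d\rho<\infty .
$$
If $\cH^{n-3}(Z)>0$, the $\theta$-neighborhood of $Z$ has measure $\gtrsim\theta^2$, so the integral diverges. If $n=4$, the exponent is $-3$ and $\dim S=3$, so the integral diverges for every nonempty $Z$.
\end{proof}

The next lemma holds for every metric. Its first step is the usual $C^{1,1}$ Sard argument; compare \cite{Ba,FFR}.

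\begin{lemma}\label{loops}
If $\eta\ne0$ and $c(\rho)\pm\eta\in F(\rho)$, then $\ker\eta\subset V(\rho)$. In particular $V(\rho)=\R^n$ when $\dim F(\rho)\ge2$.
\end{lemma}

\begin{proof}
Write $A=A(\rho)$ and let $w$ be as in Lemma \ref{basic}(b). Then $w-\eta$ is periodic. Call $s\in\R$ \emph{good} if $Z_s=A\cap\{w=s\}$ is $\cH^{n-2}$-null.

\vskip1mm
1. \emph{Almost every $s$ is good.} Fix an integer $M$. In a bounded region, consider the cubes of a grid of mesh $r$ which meet $A$. On the part of $A$ in such a cube, $w$ has oscillation $\lesssim r^2$. Call the cube full if each of its $M^n$ equal subcubes meets $A$. In that case, chaining through the subcubes improves the bound to $\lesssim r^2/M$.

A cube which is not full contains a subcube lying outside $A$ but within $r\sqrt n$ of $A$. As $A$ is closed, the total volume of these cubes tends to $0$ with $r$. So if $m_r(s)$ is the number of cubes meeting $Z_s$, then
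$$
\int r^{n-2}m_r(s)\,ds\lesssim1/M+o(1).
$$
Since $M$ is arbitrary, Fatou's lemma proves the claim.

\vskip1mm
2. \emph{Separating sets.} Let $\Omega_s$ be the component of $\{w>s\}$ containing a half-space $\{\eta>C\}$. Let $\Omega'_s$ be the component of $\R^n\setminus\overline{\Omega_s}$ containing a half-space $\{\eta<-C\}$, and put $X_s=\partial\Omega'_s$. Then $X_s\subset\{w=s\}$ and $X_s+k=X_{s+\eta(k)}$ for $k\in\Z^n$.

For $s<s'$ we have $\overline{\Omega_{s'}}\subset\Omega_s$. Hence $X_s\subset\Omega'_{s'}$ and $X_{s'}\cap\Omega'_s=\emptyset$. It follows that a connected set meeting $X_s$ and $X_{s'}$ meets $X_{s''}$ for all $s''\in(s,s')$.

Let $s$ be good. Almost every translate of a piecewise linear arc or disc misses the closed set $Z_s$. So $Z_s$ disconnects no domain, and $\R^n\setminus Z_s$ is simply connected. In a simply connected manifold, each component of the complement of a closed connected set has connected boundary (the Phragm\'en--Brouwer property). Apply this to $\overline{\Omega_s}\setminus Z_s$ and the component $\Omega'_s\setminus Z_s$. We find that $X_s\setminus A$ is nonempty and connected. It therefore lies in one component $U_s$ of $\R^n\setminus A$.

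\vskip1mm
3. \emph{Conclusion.} There are only countably many components, so $U_s=U_{s'}=U$ for some good $s<s'$. By step 2, $U_{s''}=U$ for every good $s''\in(s,s')$. Fix such an $s''$. If $k\in\Z^n$ and $|\eta(k)|$ is small, then $s''+\eta(k)$ is good and lies in $(s,s')$. Hence $U+k=U$, and $k$ is the class of a loop in $\T^n\setminus A$. Every direction of $\ker\eta$ is a limit of directions of such $k$.
\end{proof}

\subsection{Proof of Theorem \ref{t2}}

By Lemma \ref{loops}, $\Sigma\subset\Sigma_1\cup\Sigma_2$. Propositions \ref{small} and \ref{span} give $\cH^{n-3}(\Sigma)=0$. It remains to find the conjugacies.

Fix $\delta>0$ and small numbers $\eps_m\to0$. By Lemma \ref{count} and minimal growth there are $\lambda_m>0$ such that, for all $T\ge1$, at most $\delta2^{-m}T^n$ classes with $\ell(k)\in[T,2T]$ have $r_{\eps_m}(k)<\lambda_m\ell(k)$. So every $\rho$ outside a set of measure $O(\delta)$ is a limit of directions $\hat k_i$ with $|k_i|\to\infty$ and
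$$
r_{\eps_m}(k_i)\ge\lambda_m\ell(k_i)\qquad\text{for all }i,m .
$$
Take such a $\rho$, outside $\Sigma$ and with rationally independent coordinates. Put $\omega=\rho/\|\rho\|$. After lattice translations and passing to a subsequence, $\gamma_{k_i}$ converges to a geodesic $\gamma(t)=t\omega+\phi(t)$.

\vskip1mm
\emph{The function $\phi$ is almost periodic.} Set $\phi_i(t)=\gamma_{k_i}(t)-tk_i/\ell(k_i)$. By (\ref{per}), the inequality $\sup|\phi_i(\cdot+\tau)-\phi_i|\le C\eps_m$ holds for a proportion at least $\eps_m\lambda_m$ of the $\tau\in\R/\ell(k_i)\Z$. So a family of translates of $\phi_i$ at mutual uniform distances greater than $2C\eps_m$ has at most $1/(\eps_m\lambda_m)$ members. This bound passes to the limit. The translates of $\phi$ are therefore totally bounded, and $\phi$ is almost periodic in Bohr's sense.

Since $\phi$ is bounded, $\gamma$ has finite total excess for the subsolution of class $c(\rho)$. By almost periodicity an arc of positive excess would recur infinitely often. Hence $\gamma$ is calibrated.

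\vskip1mm
\emph{Its hull is the torus $\Gamma_\rho$.} The closure $\mathcal G$ of $\{(t\omega,\phi(\cdot+t))\mid t\in\R\}$ in $\T^n\times C_b(\R,\R^n)$ is a compact connected abelian group. Each $(y,\psi)\in\mathcal G$ defines a calibrated geodesic $y+t\omega+\psi(t)$, which is determined by its initial point $\pi(y,\psi)=y+\psi(0)$. All the functions $\psi$ have the same mean. Hence $\pi:\mathcal G\to\T^n$ is injective.

The homomorphism $\Theta(y,\psi)=y$ is onto $\T^n$, so $\dim\mathcal G\ge n$. Thus $\pi(\mathcal G)$ has an interior point, and by homogeneity $\mathcal G$ is an $n$-manifold. So $\mathcal G$ is a torus and $\pi$ is a homeomorphism. As $\Theta$ is homotopic to $\pi$, it is an isomorphism. Then $\Theta\circ\pi^{-1}$ is the required conjugacy. Let $\delta\to0$ to finish the proof. \qed

\section{Rigidity in dimension four}

Flat metrics have minimal growth. Conversely, let $g$ have minimal growth. If $n=2$ or $n=3$, Theorem \ref{t1} or Theorem \ref{t2} gives $\Sigma=\emptyset$, and Lemma \ref{flat} applies. From now on $n=4$. Section 4 gives
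\begin{equation}\label{four}
\cH^1(\Sigma)=0,\qquad V(\rho)\neq\R^4\ \text{ and }\ \dim F(\rho)\le1\quad\text{for all }\rho .
\end{equation}
In particular $\Sigma$ contains no arc, and almost every small sphere around a point of $S$ avoids $\Sigma$.

\subsection{Closing the Aubry geodesics}

On a torus without conjugate points, minimal loops close up smoothly \cite{CS,AABZ}. The next proposition extends this fact across the singular set.

\begin{prop}\label{closing}
For every $h\in\Z^4\setminus\{0\}$ we have $A(\hat h)=P_h$.
\end{prop}

\begin{proof}
1. \emph{A degree.} Choose $t_1$ so large that $t_1\|\rho\|>\|h\|$ for all $\rho\in S$, and $c(\gamma(t_1)-\gamma(0))>\|h\|$ for every Aubry geodesic $\gamma$ of every class $c$. Let $\beta_{\gamma,\rho}:[0,t_1+1]\to\R^4$ be the path which follows $\gamma(t)-\gamma(0)$ until time $t_1$ and then goes straight to $t_1\rho$. If $\gamma$ is an Aubry geodesic of class $c\in F(\rho)$, then
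\begin{equation}\label{hit}
\beta_{\gamma,\rho}\text{ passes through }h\ \Longrightarrow\ \gamma(0)\in P_h\text{ and }c\in F(\hat h).
\end{equation}
Indeed, the straight part lies in $\{c>\|h\|\}$, which omits $h$. And if $\gamma(t)=x+h$ with $x=\gamma(0)$ and $t\ge0$, then $t=c(h)\le\|h\|\le d(x,x+h)\le t$.

Let $Q\subset S$ be open with $\partial Q\cap\Sigma=\emptyset$. For $x\in\R^4$, define a continuous map $\Phi_x$ on the boundary of $Q\times[0,t_1+1]$ by
$$
\Phi_x(\rho,0)=0,\qquad\Phi_x(\rho,t_1+1)=t_1\rho,\qquad\Phi_x(\rho,t)=\beta_{\gamma_{x,\rho},\rho}(t)\ \text{ for }\rho\in\partial Q .
$$
When $\Phi_x$ omits $h$, let $\deg(Q,x)$ be the Brouwer degree at $h$ of any continuous extension of $\Phi_x$. It is locally constant in $x$ where it is defined. By (\ref{hit}) it is defined for all $x\notin P_h$. It is additive in $Q$, and $\deg(S,x)=\pm1$.

\vskip1mm
2. \emph{Localization.} Suppose that $x\in A(\hat h)\setminus P_h$. Cut $S$ into small pieces by finitely many spheres avoiding $\Sigma$. By additivity, one piece has nonzero degree. We obtain open sets $Q_m$, converging to a point $\rho^*$, with $\deg(Q_m,x)\ne0$. Put $c^*=c(\rho^*)$.

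Let $a\in A(\rho^*)$, and let $\gamma$ be the Aubry geodesic of class $c^*$ with $\gamma(0)=a$. We claim that
\begin{equation}\label{zero}
a\notin P_h\ \text{ or }\ c^*\notin F(\hat h)\ \Longrightarrow\ \deg(Q_m,a)=0\text{ for large }m .
\end{equation}
The classes $c(\rho)$, $\rho\in\partial Q_m$, accumulate only on $F(\rho^*)$. By Lemma \ref{basic}(a),(c), $\gamma_{a,\rho}$ converges to $\gamma$ uniformly in $\rho\in\partial Q_m$. So $\Phi_a(\rho,t)$ is uniformly close to $\beta_{\gamma,\rho^*}(t)$. This path omits $h$ by (\ref{hit}) and does not depend on $\rho$, which proves (\ref{zero}).

\vskip1mm
3. \emph{The case $c^*\in F(\hat h)$.} If $\rho^*\ne\hat h$, then $c^*\in F(\rho)$ for every $\rho$ in the arc joining them. This arc is not contained in $\Sigma$, so $A(\rho^*)=\T^4$. Whether or not $\rho^*=\hat h$, we thus have $x\in A(\rho^*)$. Then (\ref{zero}) with $a=x$ is a contradiction.

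\vskip1mm
4. \emph{The case $c^*\notin F(\hat h)$.} By (\ref{zero}), $\deg(Q_m,\cdot)$ takes two different values on $\R^4$, so it is undefined somewhere. By (\ref{hit}), $P_h\ne\emptyset$ and $c(\rho_m)\in F(\hat h)$ for some $\rho_m\in\partial Q_m$. In the limit we get a class $c'\in F(\rho^*)\cap F(\hat h)$. Let $\eta$ be a small positive multiple of $c'-c^*$. Then $\eta(h)\ne0$, and $\ker\eta\subset V(\rho^*)$ by Lemma \ref{loops}.

The closed geodesic of class $h$ through a point of $P_h$ is an Aubry geodesic of class $c'$. So are the Aubry geodesics of class $c^*$. If it met one of them it would coincide with it, and we would have $c^*(h)=\|h\|$. It therefore avoids $A(\rho^*)$, and $h\in V(\rho^*)$. Hence $V(\rho^*)=\R^4$, contrary to (\ref{four}).
\end{proof}

\subsection{Proof of Theorem \ref{t3}}

By Lemma \ref{flat} and Proposition \ref{closing}, it suffices to show that $A(\hat h)=\T^4$ for every $h$. Suppose not, and write $c=c(\hat h)$ and $A=A(\hat h)$.

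All Aubry geodesics of class $c$ are closed. Fathi, Figalli and Rifford \cite[Theorem 1.4]{FFR} proved that, for a $C^\infty$ Tonelli Hamiltonian, the union of the nonstationary periodic orbits of the Aubry set has Hausdorff dimension zero for Mather's semi-distance. The difference $w$ of two subsolutions of class $c$ is $1$-Lipschitz on $A$ for that semi-distance \cite[\S2.3]{FFR}. Hence $w(A)$ has measure zero.

We deduce that $A(c')\ne\T^4$ for all $c'\in S^*$ near $c$. This is the semicontinuity argument of Mather and Bernard \cite{Be}, which we include for completeness. Suppose that $c_i\to c$ and $A(c_i)=\T^4$. Let $u_i$ be the normalized subsolution of class $c_i$, which is $C^1$, and let $u_0$ be strict of class $c$. Along a subsequence $u_i\to u$, and the periodic functions
$$
w_i=(u_i-c_i)-(u_0-c)
$$
converge uniformly to $w=u-u_0$. The function $u$ calibrates a geodesic through every point and $u_0$ does not, so $w$ is not constant.

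Choose a smooth function $\psi$ with $0\le\psi'\le\frac12$, such that $\psi'$ is not identically zero and is supported in $(\min w,\max w)\setminus w(A)$. Then
$$
d\big(u_i-\psi(w_i)\big)=\big(1-\psi'(w_i)\big)\,du_i+\psi'(w_i)\,(du_0+c_i-c).
$$
For large $i$, the set where $\psi'(w_i)>0$ is nonempty and lies in a fixed compact set disjoint from $A$. There $|du_0+c_i-c|_g<1$. So $u_i-\psi(w_i)$ is a subsolution of class $c_i$ whose differential has norm less than $1$ somewhere. This contradicts $A(c_i)=\T^4$.

Thus $c$ has a connected neighborhood $O\subset S^*$ in which no Aubry set is $\T^4$. For $c'\in O$, the set $\{\rho\mid c'\in F(\rho)\}$ is connected and contained in $\Sigma$. It is therefore a single point, which depends continuously on $c'$. As $\Sigma$ is totally disconnected, this point is always $\hat h$. Hence $O\subset F(\hat h)$ and $\dim F(\hat h)=3$, contrary to (\ref{four}). \qed

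\section{The growth of the differential}

We now prove Theorem \ref{t4}, for any $n\ge2$. As in \cite{Cr}, we combine the invariance of the Liouville measure $\mu$ with the Berger--Kazdan inequality \cite[Appendices D, E]{Bes}. It states that, if the geodesic of $v$ has no conjugate points inside $[0,L]$, then
\begin{equation}\label{BK}
\int_0^L\!\int_0^{L-s}j(\varphi^sv,t)\,dt\,ds\gtrsim L^{n+1}.
\end{equation}
We also use polar coordinates. If $E$ is a set of pairs $(v,t)$ defining minimizing segments in $\R^n$, then $\int_Ej\,d\mu\,dt$ is the volume of the set of their pairs of endpoints, modulo $\Z^n$.

\begin{proof}[Proof of Theorem \ref{t4}]
By Lemma \ref{flat} there is a direction $\rho$ in some $\Sigma(B,\Delta)$. Let $c$ and $u$ be the corresponding class and subsolution. Let $\Lambda$ be the maximum of $j$ on minimizing segments of length at most $T$. Let $m_T$ be the volume of the convex set
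$$
K_T=\{z\in\R^n\mid\|z\|-c(z)\le1,\ \|z\|\le T\}.
$$

There are $\gtrsim m_T$ lattice points $k$ within $\sqrt n$ of $\frac T2\rho/\|\rho\|+\frac14K_T$. Fix a lift $B_0$ of $B$, and let $E$ be the set of pairs $(v,t)$ defining minimizing segments from $B_0$ to $B_0+k$, for these $k$. For large $T$ these segments have length in $[T/5,T]$. They have bounded excess by (\ref{exc}), and they spend a bounded time in $B$ by (\ref{time}).

We have $\int_Ej\,d\mu\,dt\gtrsim m_T$. For each $v$, the set of $t$ with $(v,t)\in E$ has bounded measure. So the set $E_0$ of initial vectors satisfies $\mu(E_0)\gtrsim m_T/\Lambda$.

Put $L=T/10$ and $W=\bigcup_{0\le s\le L}\varphi^sE_0$. For $v\in W$, the set of $s\in[0,L]$ with $\varphi^{-s}v\in E_0$ has bounded measure, again by (\ref{time}). The invariance of $\mu$ gives
$$
\mu(W)\gtrsim T\,\mu(E_0)\gtrsim Tm_T/\Lambda .
$$

On the other hand, each $v\in W$ defines a minimizing segment on $[0,L]$ with bounded excess. By (\ref{exc}) and homogeneity, the displacement of each of its subsegments lies in $CK_T$ for a fixed $C$. So for every $s\in[0,L]$,
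$$
\int_W\int_0^{L-s}j(\varphi^sv,t)\,dt\,d\mu(v)\lesssim m_T .
$$
Integrating over $s$ and using (\ref{BK}), we get $\mu(W)\lesssim m_T/T^n$. The two bounds on $\mu(W)$ give $\Lambda\gtrsim T^{n+1}$. The last assertion of the theorem follows from $j(v,t)\lesssim\|D\varphi^t\|^{n-1}$.
\end{proof}

\end{document}
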